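\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assu}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\OV}{\overline V}
\newcommand{\oxi}{\overline\xi}
\newcommand{\va}{v_{\alpha,\cE}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Lip}{Lip}

\title{Consensus-Based Optimization on Hypersurfaces:\\ Well-Posedness and Mean-Field Limit from a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fornasier, Huang, Pareschi and S\"unnen proved that Consensus-Based Optimization on a compact hypersurface $\Gamma$ is well posed, and that $N$ particles follow their mean-field limit with mean square error $O(N^{-1})$. We give a short proof under the same hypotheses. The only unknown is the path of the consensus point, and each particle defines a contraction on the space of such paths. The particle system is the fixed point of the sample mean of these contractions, and the mean-field dynamic is the fixed point of their expectation. Banach's theorem and the variance of a sample mean then give existence, uniqueness and the explicit error bound $(\operatorname{diam}\Gamma)^2(e^{\kappa t}-1)/N$. No estimate on the weighted mean as a function of the measure is needed.
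\end{abstract}

\section{Introduction}

Many derivative-free methods for global optimization explore the search space with a population of interacting agents. In Consensus-Based Optimization (CBO), introduced in Ref.~\cite{PTTM} and analyzed in Ref.~\cite{CCTT}, the agents communicate through a single vector, a weighted average of their positions. Convergence to minimizers is usually studied for infinitely many agents, so one needs to know how well this limit describes a finite population. Fornasier, Huang, Pareschi and S\"unnen \cite{FHPS} answered the question for the minimization of a cost $\cE$ over a hypersurface. Our purpose is to simplify their proof.

The setting is that of Ref.~\cite{FHPS}. Let $\Gamma\subset\R^d$ be a smooth compact hypersurface, the zero set of a signed distance function $\gamma$ which is $\mathcal C^3$ on an open set $\widehat\Gamma\supset\Gamma$. Thus $|\nabla\gamma|=1$ on $\widehat\Gamma$, and $P=I-\nabla\gamma\nabla\gamma^T$ is an orthogonal projection. Given $\lambda,\sigma,\alpha>0$, put
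\begin{equation}\label{coef}
\begin{aligned}
b(v,a)&=-\lambda P(v)(v-a)-\frac{\sigma^2}{2}|v-a|^2\Delta\gamma(v)\nabla\gamma(v),\\
S(v,a)&=\sigma|v-a|P(v),
\end{aligned}
\end{equation}
and define the consensus point of a probability measure $\mu$ by
\[
\va(\mu)=\frac{\int v\,e^{-\alpha\cE(v)}\,d\mu(v)}{\int e^{-\alpha\cE(v)}\,d\mu(v)}.
\]
The particle system is
\begin{equation}\label{IPS}
dV^i_t=b\big(V^i_t,\va(\rho^N_t)\big)dt+S\big(V^i_t,\va(\rho^N_t)\big)dB^i_t,
\qquad \rho^N_t=\frac1N\sum_{j=1}^N\delta_{V^j_t},
\end{equation}
for $i=1,\dots,N$. The $B^i$ are independent Brownian motions in $\R^d$, and the $V_0^i$ are i.i.d.\ with law $\rho_0\in\cP(\Gamma)$. The mean-field dynamic with the same data is
\begin{equation}\label{MF}
d\OV^i_t=b\big(\OV^i_t,\va(\rho_t)\big)dt+S\big(\OV^i_t,\va(\rho_t)\big)dB^i_t,
\qquad \rho_t=\law(\OV^i_t),
\end{equation}
with $\OV_0^i=V_0^i$, and the mean-field PDE on $\Gamma$ is
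\begin{equation}\label{PDE}
\partial_t\rho_t=\lambda\nabla_\Gamma\cdot\big(P(v)(v-\va(\rho_t))\rho_t\big)
+\frac{\sigma^2}{2}\Delta_\Gamma\big(|v-\va(\rho_t)|^2\rho_t\big).
\end{equation}
Ref.~\cite{FHPS} shows that these three equations are well posed. Its main theorem (Theorem~3.1 there) states that, for a constant $C$ independent of $N$ and $T$,
\begin{equation}\label{goal}
\max_{1\le i\le N}\E|V^i_t-\OV^i_t|^2\le\frac{CT(1+CTe^{CT})}{N},\qquad 0\le t\le T.
\end{equation}

Let us recall how this is proved. The system \eqref{IPS} is solved as a locally Lipschitz SDE in $\R^{Nd}$. The equation \eqref{MF} is solved by the Leray--Schauder theorem, as in Ref.~\cite{CCTT}, with a separate uniqueness argument. The two solutions are then compared by the coupling method of McKean and Sznitman \cite{McK,Szn}. Each step has its own lemma on the quotient $\va$: a Lipschitz bound in the positions, a Wasserstein stability bound, and a law of large numbers. For unconstrained CBO, Gerber, Hoffmann and Vaes \cite{GHV} follow the same plan with sharper lemmas, and the plan remains in use \cite{Haug,HW}. The shortest route to \eqref{goal} that we know of is to truncate the coefficients and the quotient, and to run the proof of McKean's theorem \cite[Theorem~3.1]{CD}. Written out, this still requires a Lipschitz bound for the quotient, a fixed point argument for \eqref{MF}, and a further Gronwall argument comparing \eqref{IPS} with \eqref{MF}.

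We replace these steps by one contraction estimate, using two observations. First, the quotient can be avoided. If the weight $w\propto e^{-\alpha\cE}$ is normalized so that $w\le1$ on $\Gamma$, then $\va(\mu)$ is the unique solution $a$ of
\[
a=\int\big[w(v)v+(1-w(v))a\big]\,d\mu(v).
\]
The right-hand side is linear in $\mu$ and contracting in $a$. Second, if the consensus path is prescribed and allowed to be random, then \eqref{IPS} and \eqref{MF} become fixed point problems on the same space. They take the form
\[
\xi=\frac1N\sum_{i=1}^NF^i(\xi)\qquad\text{and}\qquad\xi=\E F^1(\xi),
\]
where $F^i$ is a contraction that involves only the $i$-th particle. Averages of contractions are contractions, so both problems are well posed. The second fixed point solves the first problem up to a sample mean of centered i.i.d.\ variables, and this gives \eqref{goal}.

Several ingredients are borrowed. Freezing a deterministic consensus path is the starting point for \eqref{MF} in Refs.~\cite{CCTT,FHPS}. The computation that keeps particles on $\Gamma$ is from Ref.~\cite{FHPS}, which follows Ref.~\cite{BCC}. Treating a particle system and its limit by one fixed point problem is an idea of Tanaka \cite{Tan}, developed by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}. That work is the closest to ours in method, but it is pathwise, concerns additive noise, and takes place in Wasserstein space. The convex combination above has the form of the acceptance--rejection kernels of Feynman--Kac particle methods \cite{DM}. Empirical approximations of contractions are studied, for example, in Ref.~\cite{GJG}. The exponential weight in our norm, which does the work of Gronwall's lemma, is due to Bielecki \cite{Bie}. What we add is the maps $F^i$ and the resulting proof.

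Section~\ref{sec:wp} constructs the contraction and deduces well-posedness, and Section~\ref{sec:mfl} proves \eqref{goal}. The Appendix states the two results we quote. The first is It\^o's existence theorem for Lipschitz SDEs. The second is used only for uniqueness in \eqref{PDE} and plays no part in the proof of \eqref{goal}.

\section{Well-posedness}\label{sec:wp}

We work on a filtered probability space satisfying the usual conditions. The $V_0^i$ are $\mathcal F_0$-measurable, and $(B^1,\dots,B^N)$ is an $(\mathcal F_t)$-Brownian motion. Solutions are continuous adapted processes. The hypothesis on the cost is the same as in Ref.~\cite{FHPS}.

\begin{assu}\label{ass}
The cost $\cE:\R^d\to\R$ is locally Lipschitz.
\end{assu}

This is assumed throughout. Let $K$ be the convex hull of $\Gamma$, let $D=\operatorname{diam}\Gamma=\operatorname{diam}K$, and let $L$ be a Lipschitz constant of $\cE$ on the compact set $\Gamma$. On $\Gamma$ define
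\[
w=e^{-\alpha(\cE-\min_\Gamma\cE)},\qquad \delta=\min_\Gamma w>0.
\]
Then $\delta\le w\le1$, and $w$ is $\alpha L$-Lipschitz.

Fix $\chi\in\mathcal C_c^\infty(\widehat\Gamma)$ equal to $1$ near $\Gamma$. Since $\gamma\in\mathcal C^3$, the functions $\chi(v)b(v,a)$ and $\chi(v)S(v,a)$ are bounded and Lipschitz on $\R^d\times K$. Hence there is $A=A(\Gamma,\lambda,\sigma)>0$ such that, for $v,v'\in\Gamma$ and $a,a'\in K$,
\begin{equation}\label{A}
2(v-v')\cdot\big(b(v,a)-b(v',a')\big)+|S(v,a)-S(v',a')|^2\le A\big(|v-v'|^2+|a-a'|^2\big).
\end{equation}
Matrices carry the Frobenius norm, and one may take $A=2\Lip(b)+\Lip(S)^2$, with Lipschitz constants on $\Gamma\times K$. Set
\begin{equation}\label{kappa}
M=1+\alpha LD,\qquad \kappa=A+\frac{4AM^2}{\delta^2}.
\end{equation}

Fix $T>0$. Let $\cX$ be the set of progressively measurable processes $\xi:[0,T]\times\Omega\to K$, identified when they agree $dt\otimes d\mathbb P$-a.e., with the distance given by
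\[
\|\xi\|^2=\int_0^Te^{-\kappa t}\,\E|\xi_t|^2\,dt.
\]
It is a closed convex subset of an $L^2$ space, and so it is complete.

\subsection{Well-posedness for the interacting particle system \eqref{IPS}}

We begin with one particle that follows a prescribed consensus path $\xi$:
\begin{equation}\label{driven}
dX_t=b(X_t,\xi_t)\,dt+S(X_t,\xi_t)\,dB^i_t,\qquad X_0=V_0^i.
\end{equation}

\begin{lemma}\label{lem:driven}
\begin{itemize}
\item[(i)] Every solution of \eqref{driven} stays on $\Gamma$. This holds for any process $\xi$, and for any continuation of $b$ and $S$ outside a neighborhood of $\Gamma$.
\item[(ii)] For $\xi\in\cX$ there is exactly one solution $X^{i,\xi}$. If $\xi$ is deterministic, then $X^{1,\xi},\dots,X^{N,\xi}$ are i.i.d.
\item[(iii)] For $\xi,\eta\in\cX$, the difference $Z=X^{i,\xi}-X^{i,\eta}$ satisfies
\begin{equation}\label{energy}
e^{-\kappa T}\,\E|Z_T|^2+(\kappa-A)\|Z\|^2\le A\|\xi-\eta\|^2.
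\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $SS^T=\sigma^2|v-a|^2P$, the generator $\cL_a=b\cdot\nabla+\frac12SS^T:\nabla^2$ is
\begin{equation}\label{gen}
\cL_a\varphi=-\lambda(v-a)\cdot P\nabla\varphi
+\frac{\sigma^2}{2}|v-a|^2\big(P:\nabla^2\varphi-\Delta\gamma\,\nabla\gamma\cdot\nabla\varphi\big).
\end{equation}
From $|\nabla\gamma|^2=1$ we get $P\nabla\gamma=0$ and $\nabla^2\gamma\,\nabla\gamma=0$, hence $P:\nabla^2\gamma=\Delta\gamma$. So $\cL_a\gamma=0$ and $S^T\nabla\gamma=0$ for every $a$. Let $U\Subset\widehat\Gamma$ be an open neighborhood of $\Gamma$ on which \eqref{coef} holds, and let $\tau$ be the exit time of $X$ from $U$. It\^o's formula gives $\gamma(X_{t\wedge\tau})=0$. An exit point would therefore lie in $\Gamma\subset U$, so there is no exit, and $X$ stays on $\Gamma$.

(ii) By (i), replacing $(b,S)$ with $(\chi b,\chi S)$ does not change the solutions. Theorem~\ref{thm:ito} applies to the latter coefficients. For deterministic $\xi$, it expresses each $X^{i,\xi}$ as the same function of $(V_0^i,B^i)$, and these pairs are i.i.d.

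(iii) By It\^o's formula and \eqref{A},
\[
d\big(e^{-\kappa t}|Z_t|^2\big)\le e^{-\kappa t}\big((A-\kappa)|Z_t|^2+A|\xi_t-\eta_t|^2\big)dt+dm_t,
\]
where $m$ is a stochastic integral with bounded integrand. Integrate over $[0,T]$, use $Z_0=0$, and take expectations.
\end{proof}

For $v\in\Gamma$ and $a\in K$, let
\[
h(v,a)=w(v)v+(1-w(v))a\in K.
\]
For $\mu\in\cP(\Gamma)$ we have $\int h(v,a)\,d\mu(v)-a=\big(\int w\,d\mu\big)\big(\va(\mu)-a\big)$. Therefore
\begin{equation}\label{char}
a=\va(\mu)\quad\Longleftrightarrow\quad a=\int h(v,a)\,d\mu(v).
\end{equation}
Define
\[
F^i(\xi)_t=h\big(X^{i,\xi}_t,\xi_t\big),\qquad
\cT_N(\xi)=\frac1N\sum_{i=1}^NF^i(\xi),\qquad
\cT(\xi)_t=\E\big[F^1(\xi)_t\big].
\]
These maps send $\cX$ into itself, because $K$ is closed and convex.

\begin{lemma}\label{lem:contr}
The maps $F^i$, $\cT_N$ and $\cT$ are contractions of $\cX$ with constant $1-\delta/2$.
\end{lemma}

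\begin{proof}
We have
\[
h(v,a)-h(v',a')=(1-w(v))(a-a')+w(v)(v-v')+(w(v)-w(v'))(v'-a'),
\]
and so
\begin{equation}\label{hlip}
|h(v,a)-h(v',a')|\le(1-\delta)|a-a'|+M|v-v'|.
\end{equation}
By \eqref{energy} and \eqref{kappa}, $\|X^{i,\xi}-X^{i,\eta}\|\le\frac{\delta}{2M}\|\xi-\eta\|$. Hence
\[
\|F^i(\xi)-F^i(\eta)\|\le\Big(1-\delta+\frac\delta2\Big)\|\xi-\eta\|.
\]
The bound passes to $\cT_N$ by the triangle inequality, and to $\cT$ by Jensen's inequality.
\end{proof}

By Banach's theorem, $\cT_N$ and $\cT$ have unique fixed points, which we call $\xi^N$ and $\oxi$.

\begin{theorem}\label{thm:IPS}
The system \eqref{IPS} has a pathwise unique strong solution on $[0,T]$. It is given by $V^i=X^{i,\xi^N}$, and it stays on $\Gamma$.
\end{theorem}

\begin{proof}
By \eqref{char}, $\xi\in\cX$ is a fixed point of $\cT_N$ if and only if
\[
\xi_t=\va\Big(\frac1N\sum_{j=1}^N\delta_{X^{j,\xi}_t}\Big)\qquad dt\otimes d\mathbb P\text{-a.e.}
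\]
So $(X^{i,\xi^N})_i$ solves \eqref{IPS}. Conversely, any solution $V$ stays on $\Gamma$ by Lemma~\ref{lem:driven}(i). Then $\xi_t=\va(\rho_t^N)$ belongs to $\cX$ and $V^i=X^{i,\xi}$, so $\xi$ is a fixed point and equals $\xi^N$. The filtration was arbitrary, and choosing the one generated by the data shows that the solution is strong.
\end{proof}

\subsection{Well-posedness for the mean-field dynamic \eqref{MF}}

\begin{theorem}\label{thm:MF}
For each $i$, equation \eqref{MF} has a pathwise unique strong solution on $[0,T]$. It is given by $\OV^i=X^{i,\oxi}$. These processes are i.i.d.\ and stay on $\Gamma$.
\end{theorem}

\begin{proof}
The values of $\cT$ are deterministic, so $\oxi$ is deterministic. For deterministic $\xi$ the $X^{i,\xi}$ are i.i.d., and by \eqref{char} such a $\xi$ is a fixed point of $\cT$ if and only if
\begin{equation}\label{selfc}
\xi_t=\va\big(\law(X^{i,\xi}_t)\big)\qquad\text{for a.e. }t.
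\end{equation}
So $X^{i,\oxi}$ solves \eqref{MF}, and it is strong by Theorem~\ref{thm:ito}. Conversely, any solution stays on $\Gamma$ and equals $X^{i,\xi}$ with $\xi_t=\va(\rho_t)$. This $\xi$ satisfies \eqref{selfc}, so it equals $\oxi$.
\end{proof}

By uniqueness, the solutions obtained for different $T$ agree. Both \eqref{IPS} and \eqref{MF} are therefore solved for all $t\ge0$.

\subsection{Well-posedness for the PDE \eqref{PDE}}

On $\Gamma$ one has $\nabla_\Gamma\varphi=P\nabla\varphi$ and $\Delta_\Gamma\varphi=P:\nabla^2\varphi-\Delta\gamma\,\nabla\gamma\cdot\nabla\varphi$. Thus \eqref{gen} reads
\[
\cL_a\varphi=-\lambda(v-a)\cdot\nabla_\Gamma\varphi+\frac{\sigma^2}{2}|v-a|^2\Delta_\Gamma\varphi\qquad\text{on }\Gamma.
\]
A weak solution of \eqref{PDE} with datum $\rho_0$ is accordingly a weakly continuous curve $\mu:[0,T]\to\cP(\Gamma)$ such that
\begin{equation}\label{weak}
\int\varphi\,d\mu_t=\int\varphi\,d\rho_0+\int_0^t\!\!\int\cL_{\va(\mu_s)}\varphi\,d\mu_s\,ds
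\end{equation}
for all $t\le T$ and all $\varphi\in\mathcal C_c^\infty(\R^d)$. The restrictions of these $\varphi$ to $\Gamma$ are exactly the smooth functions on $\Gamma$.

\begin{theorem}
The curve $\rho_t=\law(\OV^1_t)$ is the unique weak solution of \eqref{PDE} with datum $\rho_0$.
\end{theorem}

\begin{proof}
It\^o's formula for $\varphi(\OV^1_t)$ gives \eqref{weak}. Let $\mu$ be any weak solution, and put $\xi_t=\va(\mu_t)$, a continuous path in $K$. Since $\chi=1$ on $\Gamma$, \eqref{weak} is the linear Fokker--Planck equation on $\R^d$ with coefficients $\chi b(\cdot,\xi_t)$ and $\chi S(\cdot,\xi_t)$. Theorem~\ref{thm:sup} gives $\mu_t=\law(X^{1,\xi}_t)$. Hence \eqref{selfc} holds, so $\xi=\oxi$ and $\mu=\rho$.
\end{proof}

\section{Mean-field limit}\label{sec:mfl}

The processes $V^i$ and $\OV^i$ solve the same equation \eqref{driven}, with inputs $\xi^N$ and $\oxi$. It remains to compare these two fixed points.

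\begin{lemma}\label{lem:fp}
We have
\[
\|\xi^N-\oxi\|^2\le\frac{4D^2}{\delta^2N}\,\frac{1-e^{-\kappa T}}{\kappa}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contr},
\[
\|\xi^N-\oxi\|=\|\cT_N(\xi^N)-\oxi\|\le\Big(1-\frac\delta2\Big)\|\xi^N-\oxi\|+\|\cT_N(\oxi)-\oxi\|,
\]
so $\|\xi^N-\oxi\|\le\frac2\delta\|\cT_N(\oxi)-\oxi\|$. For a.e.\ $t$, the variables $F^i(\oxi)_t=h(\OV^i_t,\oxi_t)$ are i.i.d., lie in $K$, and have mean $\cT(\oxi)_t=\oxi_t$. Their sample mean therefore satisfies $\E|\cT_N(\oxi)_t-\oxi_t|^2\le D^2/N$. Multiply by $e^{-\kappa t}$ and integrate over $[0,T]$.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let $V^i$ and $\OV^i$ solve \eqref{IPS} and \eqref{MF} with the same initial data and Brownian motions. With $\kappa$ as in \eqref{kappa}, for all $N\ge1$ and $t\ge0$,
\begin{equation}\label{main}
\max_{1\le i\le N}\E|V^i_t-\OV^i_t|^2\le\frac{D^2\,(e^{\kappa t}-1)}{N}.
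\end{equation}
In particular, \eqref{goal} holds for every $T>0$ with $C=\kappa\max\{1,D^2\}$.
\end{theorem}

\begin{remark}
The constant $C$ depends only on $\Gamma,\lambda,\sigma,\alpha,L$ and $1/\delta$, and it increases with the last two. The constant of Ref.~\cite{FHPS} involves the Lipschitz constant of a bounded extension $\tilde\cE$ of $\cE$, and the number $e^{\alpha(\sup\tilde\cE-\inf\tilde\cE)}$. These dominate the best $L$ and $1/\delta$, respectively. So Theorem~\ref{thm:main} includes the dependence on the parameters stated there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{energy} and Lemma~\ref{lem:fp},
\[
\E|V^i_T-\OV^i_T|^2\le Ae^{\kappa T}\|\xi^N-\oxi\|^2\le\frac{4A}{\delta^2\kappa}\cdot\frac{D^2(e^{\kappa T}-1)}{N},
\]
and $4A\le\delta^2\kappa$ by \eqref{kappa}. Since $T$ is arbitrary and $\kappa$ does not depend on it, this is \eqref{main}. Using the inequality $e^x\le1+xe^x$ twice gives $e^x-1\le x(1+xe^x)$ for $x\ge0$. With $x=\kappa T$, we obtain \eqref{goal}.
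\end{proof}

\begin{remark}
The empirical measure converges to the solution of \eqref{PDE} at the same rate. Let $\phi$ be $1$-Lipschitz on $\Gamma$. Replacing each $V^i_t$ by $\OV^i_t$, and bounding the variance of $\phi(\OV_t^1)$ by $D^2$, we find
\[
\E\Big|\int\phi\,d\rho^N_t-\int\phi\,d\rho_t\Big|^2\le\frac{2D^2(e^{\kappa t}-1)}{N}+\frac{2D^2}{N}=\frac{2D^2e^{\kappa t}}{N}.
\]
\end{remark}

\begin{remark}
The same argument gives continuous dependence on the data. Take a second family of initial data on $\Gamma$, with $\E|V_0^i-\widetilde V_0^i|^2\le\varepsilon^2$ for all $i$. Comparing solutions started from the two families adds $\varepsilon^2$ to the right-hand side of \eqref{energy}. By \eqref{hlip}, the maps $\cT_N$ and $\cT$ then change by at most $M\varepsilon/\sqrt{\kappa-A}=\delta\varepsilon/(2\sqrt A)$. As in Lemma~\ref{lem:fp}, their fixed points move by at most $\varepsilon/\sqrt A$. Hence, for both \eqref{IPS} and \eqref{MF}, the two solutions at time $T$ differ by at most $2e^{\kappa T}\varepsilon^2$ in mean square.
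\end{remark}

\section{Conclusions}

The particle system and its mean-field limit are the fixed points of a sample mean and of an expectation of the same one-particle contraction. This gives their well-posedness and the rate $N^{-1}$ together, without extending the cost function and without Wasserstein distances or compactness arguments. The proof relies on $D<\infty$ and $\delta>0$, so it does not cover unconstrained CBO as it stands. Like \eqref{goal}, the bound \eqref{main} grows exponentially in time and deteriorates as $\alpha\to\infty$.

\section{Appendix}

The two results below concern the equation
\begin{equation}\label{sde}
dX_t=\beta_t(X_t)\,dt+\Sigma_t(X_t)\,dB_t\qquad\text{in }\R^d,\quad 0\le t\le T,
\end{equation}
which has no interaction. The coefficients $\beta_t(x)$ and $\Sigma_t(x)$ are bounded, progressively measurable for each $x$, and Lipschitz in $x$ uniformly in $(t,\omega)$. The initial value $X_0$ is bounded and $\mathcal F_0$-measurable.

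\begin{theorem}[It\^o; see {\cite[Chap.~2, Sec.~5]{Kry}} and {\cite[Secs.~5.2--5.3]{KS}}]\label{thm:ito}
Equation \eqref{sde} has a continuous adapted solution, unique up to indistinguishability. If $\beta$ and $\Sigma$ are not random, the solution is strong, and $X=\Psi(X_0,B)$ a.s.\ for a measurable map $\Psi$ that depends only on $\beta$, $\Sigma$ and the law of $X_0$.
\end{theorem}

\begin{theorem}[Uniqueness for the linear Fokker--Planck equation]\label{thm:sup}
Suppose that $\beta$ and $\Sigma$ are not random. Let $\mu:[0,T]\to\cP(\R^d)$ be weakly continuous, with $\mu_0=\law(X_0)$, and assume that
\[
\int\varphi\,d\mu_t=\int\varphi\,d\mu_0+\int_0^t\!\!\int\Big(\beta_s\cdot\nabla\varphi+\frac12\Sigma_s\Sigma_s^T:\nabla^2\varphi\Big)d\mu_s\,ds
\]
for all $t\le T$ and $\varphi\in\mathcal C_c^\infty(\R^d)$. Then $\mu_t=\law(X_t)$ for all $t\le T$.
\end{theorem}

Indeed, by the superposition principle (\cite[Theorem~2.6]{Fig}, \cite[Theorem~2.5]{Tre}), the $\mu_t$ are the marginals of a solution of the martingale problem for \eqref{sde}. For Lipschitz coefficients, that solution is unique and is the law of $X$ \cite[Secs.~5.3--5.4]{KS}.

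\end{document}
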